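\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BigOh}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}
\title[The Gaussian mass inequality in genus two]{A wave inequality for Siegel
  theta series and the Gaussian mass inequality in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  O.~Regev and N.~Stephens-Davidowitz asked whether $\Z^n$ has the largest
  theta series among all lattices without dense sublattices. M.~Shi, X.~Dai,
  and P.~Sol\'e formulated the corresponding inequality for Siegel theta series
  of genus $g$. We prove it in genus two, in every dimension and at every
  argument, for all lattices of covolume at least one whose automorphism group
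  is irreducible. Equality occurs only for $\Z^n$. In higher genus we prove it
  for the same lattices on a $(g+1)$-parameter family of arguments, and in the
  mean over the unipotent part of the argument.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The reverse Minkowski theorem of O.~Regev and N.~Stephens-Davidowitz
\cite{RS-reverse} bounds the theta series of a lattice all of whose sublattices
have covolume at least one. They asked whether the optimal bound is the theta
series of $\Z^n$; see also \cite{ERS,RS-integral}. Recently M.~Shi, X.~Dai, and
P.~Sol\'e \cite{SDS} extended this \emph{Gaussian mass inequality} to Siegel
theta series. They proved the extension for lattices constructed from binary
self-dual codes and from certain quaternary codes.

In this paper we prove the inequality in genus two for every lattice of
covolume at least one whose automorphism group acts irreducibly. No integrality
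and no underlying code is needed. In genus $g\geq3$ we obtain the inequality
for a $(g+1)$-parameter family of arguments, and a sharp averaged form of it.
This solves the problem only in part: we do not settle it for arbitrary
lattices, nor at arbitrary arguments when $g\geq3$.

The proof rests on the observation that the $n$-th root of the Siegel theta
series of such a lattice in $\R^n$ is a subsolution of a wave equation, which
the theta series of $\Z$ solves exactly.

\section{Notation and preliminary results}\label{sec:prelim}
This section fixes the notation and provides the three inequalities used later.

\subsection{Theta series}
Let $L\subset\R^n$ be a lattice of full rank. We call $L$ \emph{irreducible} if
its group of linear isometries $\Aut(L)$ has no invariant subspace other than
$0$ and $\R^n$. Then every symmetric matrix commuting with $\Aut(L)$ is scalar,
and the dual lattice $L^*$ is irreducible as well. Examples are the root
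lattices $A_n$, $D_n$ $(n\geq3)$, $E_6$, $E_7$, $E_8$, the Barnes--Wall
lattices, and the Leech lattice; see \cite{CS}.

For a quadratic form $Q=\sum Q_{ab}u_au_b$ and a linear form
$\ell=\sum\ell_au_a$ in the variables $u_1,\ldots,u_g$, and for
$x=(x_1,\ldots,x_g)\in L^g$, we write
\[
  Q(x)=\sum_{a,b}Q_{ab}\langle x_a,x_b\rangle,\qquad
  x_\ell=\sum_a\ell_ax_a\in\R^n.
\]
For positive definite $Q$ we set
\[
  \Theta_L(Q)=\sum_{x\in L^g}e^{-\pi Q(x)},\qquad
  \varphi(Q)=\Theta_L(Q)^{1/n},\qquad \vartheta(Q)=\Theta_\Z(Q).
\]
Thus $\Theta_L$ is the Siegel theta series of genus $g$ at a purely imaginary
argument, and $\Theta_{\Z^n}=\vartheta^n$. These functions are invariant under
$\mathrm{GL}(g,\Z)$ and multiplicative on orthogonal sums of forms. In genus
one we write $\varphi(t)$ and $\vartheta(t)$ for the values at $tu_1^2$.

If $L$ has covolume one, Poisson summation gives
\begin{equation}\label{eq:poisson}
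  \sum_{x\in L}e^{-\pi t|x+z|^2}
  =t^{-n/2}\sum_{y\in L^*}e^{-\pi|y|^2/t}\cos2\pi\langle y,z\rangle ,
\end{equation}
and hence
\begin{equation}\label{eq:limits}
  \lim_{t\to0}\sqrt t\,\varphi(t)=\lim_{t\to\infty}\varphi(t)=1,\qquad
  \sqrt t\,\vartheta(t)=\vartheta(1/t).
\end{equation}
Another standard consequence (see \cite{Banaszczyk}) is
\begin{equation}\label{eq:coset}
  \sum_{x\in\Gamma}e^{-\pi|x+z|^2}\leq\sum_{x\in\Gamma}e^{-\pi|x|^2}.
\end{equation}
It holds for every discrete subgroup $\Gamma$ of a Euclidean space and every
vector $z$, since the component of $z$ orthogonal to $\Gamma$ only contributes
a factor $\leq1$.

Let $m\geq2$ and let $a\in[0,\infty)^m$ have at most one zero entry. We define
\begin{equation}\label{eq:Qa}
  Q_a=a_1u_1^2+\cdots+a_{m-1}u_{m-1}^2+a_m(u_1+\cdots+u_{m-1})^2
\end{equation}
and put $\varphi_m(a)=\varphi(Q_a)$, $\vartheta_m(a)=\vartheta(Q_a)$.
Equivalently,
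\begin{equation}\label{eq:phim}
  \varphi_m(a)^n=\sum_{\substack{x\in L^m\\x_1+\cdots+x_m=0}}
  e^{-\pi(a_1|x_1|^2+\cdots+a_m|x_m|^2)}.
\end{equation}
So $\varphi_m$ is symmetric and decreasing in each variable, and
\begin{equation}\label{eq:boundary}
  \varphi_2(a)=\varphi(a_1+a_2),\qquad
  \varphi_m(a)=\prod_{j\neq i}\varphi(a_j)\quad\text{if }a_i=0.
\end{equation}

\subsection{A wave inequality}
The first proposition is a version of the fourth moment inequality of Regev and
Stephens-Davidowitz \cite{RS-inequality}. Its proof is their rotation argument,
which goes back to Riemann's theta relations.

\begin{prop}\label{prop:moment}
  Let $X$ be a random point of a lattice $\Gamma$, chosen with probability
  proportional to $e^{-\pi|x|^2}$. Let $G$ be a centred Gaussian vector with
  the same covariance matrix $\Sigma$. Then $\E\,q(X)^2\geq\E\,q(G)^2$ for every
  real quadratic form $q$.
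\end{prop}
\begin{proof}
  Write $q(x)=x^TBx$ with $B$ symmetric. Let $X'$ be an independent copy of
  $X$, and put $U=X+X'$, $W=X-X'$. The pair $(U,W)$ ranges over all pairs in
  $\Gamma^2$ with $U\equiv W\pmod{2\Gamma}$, with weight
  $e^{-\pi(|U|^2+|W|^2)/2}$. Given their common class $c$, the vectors $U$ and
  $W$ are therefore independent and identically distributed. This gives
  \[
    \E\,q(U)q(W)=\E\bigl(\E(q(U)\mid c)^2\bigr)\geq(\E\,q(U))^2
    =4(\tr B\Sigma)^2 .
  \]
  On the other hand $q(U)q(W)=(q(X)+q(X'))^2-4(X^TBX')^2$, which has mean
  \[
    2\,\E\,q(X)^2+2(\tr B\Sigma)^2-4\tr\bigl((B\Sigma)^2\bigr).
  \]
  Hence $\E\,q(X)^2\geq(\tr B\Sigma)^2+2\tr((B\Sigma)^2)=\E\,q(G)^2$.
\end{proof}

For a quadratic form $R$ let $\partial_R$ denote the derivative with respect to
$Q$ in the direction $R$. For linear forms $\ell,k$ the operator
$\partial_{\ell k}$ multiplies the term of $\Theta_L$ indexed by $x$ by
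$-\pi\langle x_\ell,x_k\rangle$.

\begin{prop}\label{prop:wave}
  Let $L$ be irreducible. Then for all linear forms $\ell,k$
  \begin{equation}\label{eq:wave}
    \partial_{\ell k}\partial_{\ell k}\varphi\leq
    \partial_{\ell^2}\partial_{k^2}\varphi .
  \end{equation}
  For $\vartheta$ in place of $\varphi$ equality holds.
\end{prop}
The equality for $\vartheta$ is the classical differential equation of singular
modular forms; see \cite{Freitag}.
\begin{proof}
  Choose $x\in L^g$ with probability $e^{-\pi Q(x)}/\Theta_L(Q)$, and put
  $V=x_\ell$, $K=x_k$. This distribution is invariant under the diagonal action
  of $\Aut(L)$. By irreducibility
  \[
    \E\,VV^T=\alpha I,\qquad\E\,KK^T=\beta I,\qquad C:=\E\,VK^T=\gamma I+N
  \]
  with $N$ antisymmetric. The polynomial
  \[
    \Delta=|V|^2|K|^2-\langle V,K\rangle^2=\sum_{i<j}(V_iK_j-V_jK_i)^2
  \]
  is a sum of squares of quadratic forms in $x$. We apply
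  Proposition~\ref{prop:moment} to the lattice $L^g$ with squared norm $Q(x)$
  and evaluate the Gaussian moments by Wick's formula. This gives
  \begin{align*}
    \E\Delta&\geq n^2\alpha\beta+2\tr(CC^T)
    -\bigl(n^2\gamma^2+n\alpha\beta+\tr(C^2)\bigr)\\
    &=n(n-1)(\alpha\beta-\gamma^2)+3\tr(NN^T).
  \end{align*}
  Differentiating $\varphi=\Theta_L^{1/n}$ twice we obtain
  \[
    \frac{\partial_{\ell^2}\partial_{k^2}\varphi-
      \partial_{\ell k}\partial_{\ell k}\varphi}{\pi^2\varphi}
    =\frac1n\E\Delta-(n-1)(\alpha\beta-\gamma^2)\geq0 .
  \]
  For $n=1$ both terms in the middle vanish.
\end{proof}

\subsection{An integral inequality}
We now integrate \eqref{eq:wave} over $m$ half-strips of forms in $m$
variables. The half-strips have a common edge, and their bases consist of
orthogonal sums. We write $\partial_i=\partial/\partial a_i$, and $e_i$ for the
$i$-th unit vector.

\begin{prop}\label{prop:integral}
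  Let $L$ be irreducible of covolume one, $m\geq2$, and $a\in(0,\infty)^m$. Put
  \[
    P=\prod_{j=1}^m\varphi(a_j),\qquad F_i(s)=\varphi_m(a-se_i)\quad
    (0\leq s\leq a_i).
  \]
  Then
  \begin{equation}\label{eq:integral}
    (m-1)\bigl(P-\varphi_m(a)\bigr)-2\sum_{i=1}^ma_i\partial_i\varphi_m(a)
    \leq\sum_{i=1}^m\int_0^{a_i}\varphi(s)F_i'(s)\,ds .
  \end{equation}
  For $L=\Z$ equality holds.
\end{prop}
\begin{proof}
  The integrals converge by \eqref{eq:limits}, since $F_i$ is smooth on
  $[0,a_i]$. Put $\ell=u_1+\cdots+u_m$. Fix $i$ and put $h=u_i-\ell$ and
  $k=u_i+h$. Notice that $h$ does not involve $u_i$. For $0<s\leq a_i$ and
  $r\geq0$ consider the positive definite forms
  \[
    Q_{s,r}=\sum_{j\neq i}a_ju_j^2+(a_i-s)h^2+su_i^2+r\ell^2 .
  \]
  Their derivative with respect to $r$ is $\ell^2$, and with respect to $s$ it
  is $u_i^2-h^2=\ell k$. We set
  \[
    J_i(s)=\int_0^\infty(\partial_{\ell k}\varphi)(Q_{s,r})\,dr .
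  \]

  As $r\to\infty$, the terms with $x_\ell\neq0$ in $\Theta_L(Q_{s,r})$ and in
  its derivatives decay exponentially, locally uniformly in $s$. So the
  integral converges. The remaining terms are those of \eqref{eq:phim}, and
  they satisfy $x_k=2x_i$. Thus
  \[
    \varphi(Q_{s,r})\to\varphi_m(a),\qquad
    (\partial_{k^2}\varphi)(Q_{s,r})\to4\partial_i\varphi_m(a).
  \]
  For $r=0$ the term $su_i^2$ splits off orthogonally, so that
  $\varphi(Q_{s,0})=\varphi(s)F_i(s)$. The symmetry $x_i\mapsto-x_i$ shows that
  $\partial_{u_ih}\varphi$ vanishes at $Q_{s,0}$, whence
  \[
    (\partial_{k^2}\varphi)(Q_{s,0})=\varphi'(s)F_i(s)-\varphi(s)F_i'(s).
  \]
  We integrate \eqref{eq:wave} over $\varepsilon\leq s\leq a_i$, $r\geq0$. An
  integration by parts, together with $\varphi(a_i)F_i(a_i)=P$ from
  \eqref{eq:boundary}, gives
  \begin{multline}\label{eq:strip}
    J_i(a_i)\leq4(a_i-\varepsilon)\partial_i\varphi_m(a)
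    +2\int_\varepsilon^{a_i}\varphi(s)F_i'(s)\,ds-P\\
    +J_i(\varepsilon)+\varphi(\varepsilon)F_i(\varepsilon).
  \end{multline}

  Next we let $\varepsilon\to0$. Since $\ell k=\ell^2+2\ell h$, we have
  \begin{equation}\label{eq:end}
    J_i(\varepsilon)+\varphi(\varepsilon)F_i(\varepsilon)
    =\varphi_m(a)+2\int_0^\infty(\partial_{\ell h}\varphi)(Q_{\varepsilon,r})\,dr .
  \end{equation}
  We use $v=x_\ell$ and $x'=(x_j)_{j\neq i}$ as coordinates on $L^m$. Then
  \[
    Q_{\varepsilon,r}=R+2\varepsilon\ell h+(\varepsilon+r)\ell^2,\qquad
    R=\sum_{j\neq i}a_ju_j^2+a_ih^2 .
  \]
  For $z\in\R^n$ let
  \[
    M(z)=\sum_{x'\in L^{m-1}}e^{-\pi R(x')-2\pi\langle z,x_h\rangle}.
  \]
  Completing the square shows that $\log M$ is the sum of a quadratic form and
  of a smooth lattice-periodic function composed with a linear map. So $\log M$
  has a bounded Hessian. It is even, and therefore
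  $|\nabla\log M(z)|\leq2\pi c|z|$ with $c$ depending only on $L$ and $a$.

  Under the distribution with weight $e^{-\pi Q_{\varepsilon,r}(x)}$, the
  conditional mean of $x_h$ given $v$ equals
  $-\nabla\log M(\varepsilon v)/(2\pi)$. Hence
  $|\E\langle v,x_h\rangle|\leq c\varepsilon\,\E|v|^2$, which means
  \[
    |\partial_{\ell h}\varphi|\leq-c\varepsilon\,\partial_{\ell^2}\varphi
    \quad\text{at }Q_{\varepsilon,r}.
  \]
  The integral in \eqref{eq:end} is thus at most
  $c\varepsilon\varphi(\varepsilon)F_i(\varepsilon)=\BigOh(\sqrt\varepsilon)$
  in absolute value, and \eqref{eq:strip} becomes
  \begin{equation}\label{eq:strip2}
    J_i(a_i)\leq4a_i\partial_i\varphi_m(a)
    +2\int_0^{a_i}\varphi(s)F_i'(s)\,ds-\bigl(P-\varphi_m(a)\bigr).
  \end{equation}

  Finally, $Q_{a_i,r}=\sum_ja_ju_j^2+r\ell^2$ does not depend on $i$, and the
  $m$ directions $\ell k=\ell(2u_i-\ell)$ add up to $(2-m)\ell^2$. Therefore
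  \[
    \sum_{i=1}^mJ_i(a_i)=(m-2)\bigl(P-\varphi_m(a)\bigr).
  \]
  Summing \eqref{eq:strip2} over $i$ gives \eqref{eq:integral}. The only loss
  in the argument comes from \eqref{eq:wave}, so equality holds for $L=\Z$.
\end{proof}

\section{The Gaussian mass inequality}\label{sec:problem}
The Gaussian mass inequality in genus $g$, as formulated in
\cite[Section~2]{SDS}, is the assertion
\begin{equation}\label{eq:GM}
  \Theta_L(Q)\leq\Theta_{\Z^n}(Q)
\end{equation}
for all positive definite forms $Q$ in $g$ variables. For $g=1$ it is the
question raised in \cite{RS-reverse} for lattices all of whose sublattices have
covolume at least one, and in \cite{RS-integral} for integral lattices. Diagonal
forms $Q$ give nothing beyond genus one. The earlier results closest to ours
are the following.
\begin{itemize}
\item In genus one, \eqref{eq:GM} was proved in \cite{RS-reverse} for
  $t\geq(n+2)/(2\pi)$ and for $t\leq2\pi/(n+2)$. The method excludes local
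  maxima on the space of lattices, and such maxima do exist for other values of
  $t$ by \cite{HMTVZ}. A sharp bound for the Epstein zeta function is given in
  \cite{ERS}.
\item Also in genus one, S.~D.~Kominers proved \eqref{eq:GM} for unimodular
  lattices of rank at most $32$ \cite{Kominers-32} and for Construction~A
  lattices of binary self-dual codes \cite{Kominers-A}. Extremal unimodular
  lattices are treated in \cite{SDS}.
\item In genus $g\geq2$, \eqref{eq:GM} is proved in \cite{SDS} for
  Construction~A lattices of binary self-dual codes, and for quaternary codes
  under conditions on the residue code.
\end{itemize}

Our main result is the following.
\begin{theorem}\label{thm1}
  Let $L\subset\R^n$ be an irreducible lattice of covolume at least one. Then
  \eqref{eq:GM} holds for every positive definite binary form $Q$.

  More generally, it holds in every genus $g$ for all positive definite forms
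  \[
    a_1u_1^2+\cdots+a_gu_g^2+a_{g+1}(u_1+\cdots+u_g)^2\qquad(a_i\geq0)
  \]
  and for their inverses. If equality holds for one of these forms, then $L$ is
  isometric to $\Z^n$.
\end{theorem}

The inequality carries over to many reducible lattices. Let $L'$ be a primitive
sublattice of $L$, and let $L/L'$ be the projection of $L$ onto the orthogonal
complement of $L'$. Then \eqref{eq:coset} gives
$\Theta_L\leq\Theta_{L'}\Theta_{L/L'}$. So it suffices that $L$ has a filtration
whose successive quotients are irreducible of covolume at least one.

\section{Proof of Theorem~\ref{thm1}}\label{sec:proof}
Shrinking $L$ strictly increases $\Theta_L$, so we may assume that $L$ has
covolume one. Every positive definite binary form is equivalent to a reduced
one, for which $0\leq2Q_{12}\leq Q_{11}\leq Q_{22}$. Such a form equals $Q_a$
with $a=(Q_{11}-Q_{12},Q_{22}-Q_{12},Q_{12})$. By Poisson summation
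\[
  \frac{\Theta_L(Q^{-1})}{\Theta_{\Z^n}(Q^{-1})}
  =\frac{\Theta_{L^*}(Q)}{\Theta_{\Z^n}(Q)},
\]
so the statement about inverses follows by passing to $L^*$. It remains to show
that
\[
  \rho_m=\varphi_m/\vartheta_m
\]
satisfies $\rho_m\leq1$ for every $m\geq2$, with strict inequality unless
$L\cong\Z^n$. We use induction on $m$. In each step we
\begin{itemize}
\item show that a supremum of $\rho_m$ exceeding $1$ is attained at a point
  $a\in(0,\infty)^m$,
\item compare \eqref{eq:integral} at this point with the corresponding identity
  for $\Z$,
\item read off that the maximum is at most $1$.
\end{itemize}

\subsection{Comparison at a maximum}
Suppose that $\rho_m$ attains its maximum $\lambda$ at $a\in(0,\infty)^m$, and
that $\varphi(t)\leq\mu\vartheta(t)$ for all $t>0$. We put
\begin{gather*}
  \xi_j=\frac{\varphi(a_j)}{\vartheta(a_j)},\qquad
  \bar P=\prod_{j=1}^m\vartheta(a_j),\qquad
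  \bar F_i(s)=\vartheta_m(a-se_i),\\
  \bar I=\sum_{i=1}^m\int_0^{a_i}\vartheta(s)\bar F_i'(s)\,ds .
\end{gather*}
The case of equality in Proposition~\ref{prop:integral} reads
\begin{equation}\label{eq:identity}
  (m-1)\vartheta_m(a)+2\sum_{i=1}^ma_i\partial_i\vartheta_m(a)
  =(m-1)\bar P-\bar I .
\end{equation}
At the point $a$ the functions $\varphi_m$ and $\lambda\vartheta_m$ agree
together with their first derivatives. Hence the left side of
\eqref{eq:integral} equals
\[
  (m-1)\bar P\prod_j\xi_j+\lambda\bigl(\bar I-(m-1)\bar P\bigr).
\]

For the right side let $D_i=\lambda\bar F_i-F_i$. This function is smooth and
non-negative on $[0,a_i]$ and vanishes at $0$, so $\vartheta(s)D_i(s)\to0$ as
$s\to0$. By \eqref{eq:boundary}
\[
  \vartheta(a_i)D_i(a_i)=\bar P\Bigl(\lambda-\prod_{j\neq i}\xi_j\Bigr).
\]
Using $F_i'\geq0$ and integrating by parts we get
\begin{align*}
  \int_0^{a_i}\varphi F_i'\,ds&\leq\mu\int_0^{a_i}\vartheta F_i'\,ds\\
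  &=\mu\lambda\int_0^{a_i}\vartheta\bar F_i'\,ds-\mu\vartheta(a_i)D_i(a_i)
  -\mu\int_0^{a_i}|\vartheta'|D_i\,ds .
\end{align*}
With $E=\sum_i\int_0^{a_i}|\vartheta'|D_i\,ds\geq0$,
Proposition~\ref{prop:integral} therefore gives
\begin{multline}\label{eq:touch}
  (m-1)\bar P\prod_j\xi_j+\lambda\bigl(\bar I-(m-1)\bar P\bigr)\\
  \leq\mu\lambda\bar I
  -\mu\bar P\Bigl(m\lambda-\sum_i\prod_{j\neq i}\xi_j\Bigr)-\mu E .
\end{multline}

\subsection{Genus one}\label{sec:genus1}
This is the start of the induction, $m=2$. Let
$\lambda=\sup_{t>0}\varphi(t)/\vartheta(t)$. By \eqref{eq:limits} we have
$\lambda\geq1$, and the supremum is attained if $\lambda>1$. Suppose that it is
attained at $t$. We apply \eqref{eq:touch} with $a=(t/2,t/2)$ and
$\mu=\lambda$. With $\xi=\xi_1=\xi_2$ it can be rearranged to
\begin{equation}\label{eq:genus1}
  \bar P(\lambda-\xi)^2+(\lambda^2-\lambda)(\bar P-\bar I)+\lambda E\leq0 .
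\end{equation}
By \eqref{eq:identity} we have $\bar P-\bar I=\vartheta(t)+2t\vartheta'(t)$.
This is positive, because $\sqrt t\,\vartheta(t)=\vartheta(1/t)$ has positive
derivative. All three terms in \eqref{eq:genus1} are thus non-negative, and we
conclude $\lambda=1$ and $E=0$. In particular $\varphi(t)\leq\vartheta(t)$ for
all $t>0$.

If equality holds at some $t$, then $E=0$ shows that $\varphi=\vartheta$ on
$[t/2,t]$. By analyticity $L$ and $\Z^n$ have the same theta series. So $L$ has
exactly $n$ pairs $\pm v_1,\ldots,\pm v_n$ of unit vectors. By irreducibility
$\sum_jv_jv_j^T=I$, which means that the $v_j$ are orthonormal. Since $L$ has
covolume one, they generate $L$. Thus $L\cong\Z^n$.

\subsection{Genus two and higher}
Let $m\geq3$ and assume $\rho_{m-1}\leq1$. We first bound $\rho_m$ outside
compact sets.

Fix $x_m$ in \eqref{eq:phim}. The remaining variables range over a translate of
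the lattice defining $\varphi_{m-1}(a_1,\ldots,a_{m-1})$. So \eqref{eq:coset}
and Section~\ref{sec:genus1} give
\[
  \varphi_m(a)\leq\vartheta(a_m)\varphi_{m-1}(a_1,\ldots,a_{m-1}).
\]
Keeping only the terms with $x_m=0$ gives
$\vartheta_m(a)\geq\vartheta_{m-1}(a_1,\ldots,a_{m-1})$. By symmetry
\begin{equation}\label{eq:large}
  \rho_m(a)\leq\vartheta(a_i)\quad\text{for every }i.
\end{equation}

Next put $t=a_1+a_2$ and $a'=(a_1a_2/t,a_3,\ldots,a_m)$. With $w=x_1+x_2$ we
have
\[
  a_1|x_1|^2+a_2|x_2|^2=t\Bigl|x_1-\frac{a_2}tw\Bigr|^2+\frac{a_1a_2}t|w|^2 .
\]
We sum over $x_1$ for fixed $w$, using \eqref{eq:coset} for $L$ and
\eqref{eq:poisson} for $\Z$. This gives
\begin{align*}
  \varphi_m(a)&\leq\varphi(t)\varphi_{m-1}(a')
  \leq t^{-1/2}\vartheta(1/t)\vartheta_{m-1}(a'),\\
  \vartheta_m(a)&\geq t^{-1/2}\bigl(2-\vartheta(1/t)\bigr)\vartheta_{m-1}(a').
\end{align*}
Again by symmetry
\begin{equation}\label{eq:small}
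  \rho_m(a)\leq\frac{\vartheta(1/t)}{2-\vartheta(1/t)}
  \quad\text{if }t=a_i+a_j\leq1,\ i\neq j.
\end{equation}

Suppose that $\lambda=\sup\rho_m>1$. The right sides of \eqref{eq:large} and
\eqref{eq:small} tend to $1$ as $a_i\to\infty$ and as $t\to0$, respectively. A
maximising sequence therefore stays in a compact set of the form
\[
  \{a\in[0,C]^m\mid a_i+a_j\geq1/C\text{ for }i\neq j\},
\]
on which $\rho_m$ is continuous. If some $a_i=0$, then $\rho_m(a)\leq1$ by
\eqref{eq:boundary} and Section~\ref{sec:genus1}. Hence the supremum is
attained in $(0,\infty)^m$.

At any point of $(0,\infty)^m$ where $\rho_m$ attains its maximum $\lambda$ we
may use \eqref{eq:touch} with $\mu=1$. The terms containing $\bar I$ cancel,
and we are left with
\begin{equation}\label{eq:final}
  \lambda\leq\sum_i\prod_{j\neq i}\xi_j-(m-1)\prod_j\xi_j
  =\prod_j\xi_j+\sum_i(1-\xi_i)\prod_{j\neq i}\xi_j .
\end{equation}
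Here $0<\xi_j\leq1$. The right side is the probability of at most one failure
in $m$ independent trials with success probabilities $\xi_j$. Thus
$\lambda\leq1$. This contradiction proves $\rho_m\leq1$.

If $L\not\cong\Z^n$, then $\varphi(t)<\vartheta(t)$ for all $t$. This gives
$\rho_m(a)<1$ when some $a_i=0$. It also makes the right side of
\eqref{eq:final} less than $1$, so that $\rho_m$ cannot take the value $1$ in
$(0,\infty)^m$. The proof of Theorem~\ref{thm1} is complete. \qed

\section{Mean values in arbitrary genus}\label{sec:mean}
For $g\geq3$ the forms in Theorem~\ref{thm1} do not exhaust all equivalence
classes. Every positive definite form can, however, be written as
\[
  Q_{t,s}=\sum_{j=1}^gt_j\Bigl(u_j+\sum_{k>j}s_{jk}u_k\Bigr)^2
\]
with $t_j>0$, and up to equivalence $0\leq s_{jk}\leq1$.
Proposition~\ref{prop:wave} yields \eqref{eq:GM} in the mean over $s$, without
any loss.

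\begin{theorem}\label{thm2}
  Let $L\subset\R^n$ be an irreducible lattice of covolume at least one. For
  every $g\geq2$ and all $t_1,\ldots,t_g>0$
  \[
    \int\Theta_L(Q_{t,s})^{1/n}\,ds\leq\int\Theta_{\Z^n}(Q_{t,s})^{1/n}\,ds
    =1+\sum_{j=1}^g\frac{\vartheta(t_j)-1}{\sqrt{t_1\cdots t_{j-1}}},
  \]
  where the integrals extend over $[0,1]^{g(g-1)/2}$. Equality holds only for
  $L\cong\Z^n$.
\end{theorem}
\begin{proof}
  We may again assume that the covolume is one. Let $Q'$ be a positive definite
  form in $u_2,\ldots,u_g$, let $\ell=u_1+s_2u_2+\cdots+s_gu_g$, and consider
  \[
    \Phi(t,s,r)=\varphi\bigl(t\ell^2+Q'+r(u_2^2+\cdots+u_g^2)\bigr).
  \]
  By the chain rule and \eqref{eq:wave}
  \[
    \frac{\partial^2\Phi}{\partial s_j^2}
    =4t^2\partial_{\ell u_j}\partial_{\ell u_j}\varphi+2t\,\partial_{u_j^2}\varphi
    \leq4t^2\partial_{\ell^2}\partial_{u_j^2}\varphi+2t\,\partial_{u_j^2}\varphi .
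  \]
  Summing over $j$ we obtain
  \[
    \sum_{j=2}^g\frac{\partial^2\Phi}{\partial s_j^2}
    \leq4t^{3/2}\frac{\partial^2(\sqrt t\,\Phi)}{\partial t\,\partial r}.
  \]
  The function $\Phi$ has period one in each $s_j$, so the left side has mean
  zero. Therefore
  \[
    \psi(t,r)=\sqrt t\int_{[0,1]^{g-1}}\Phi(t,s,r)\,ds
  \]
  satisfies $\partial^2\psi/\partial t\,\partial r\geq0$. Since
  $\psi(t,r)\to\sqrt t\,\varphi(t)$ as $r\to\infty$, the difference
  $\psi(t,0)-\sqrt t\,\varphi(t)$ is non-increasing in $t$. By
  \eqref{eq:poisson}, applied to the sum over $x_1$, it tends to
  $\varphi(Q')-1$ as $t\to0$. This shows
  \[
    \int_{[0,1]^{g-1}}\varphi(t\ell^2+Q')\,ds
    \leq\varphi(t)+\frac{\varphi(Q')-1}{\sqrt t}.
  \]
  Induction on $g$ gives
  \[
    \int\varphi(Q_{t,s})\,ds
    \leq1+\sum_{j=1}^g\frac{\varphi(t_j)-1}{\sqrt{t_1\cdots t_{j-1}}},
  \]
  and every step is an equality for $\vartheta$. The theorem now follows from
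  Section~\ref{sec:genus1}.
\end{proof}

\end{document}
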